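\documentclass[reqno,11pt]{article}

\usepackage[square,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ffsf}{\mathsf{F}}
\newcommand{\hhsf}{\mathsf{H}}
\newcommand{\ppsf}{\mathsf{P}}
\newcommand{\ddr}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{rmk}{Remark}

\title{\textbf{An elementary proof of the Berry-Esseen theorem for Pitman's $\alpha$-diversity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ count the distinct values in a sample of size $n$ from the two parameter Poisson-Dirichlet process, and let $S_{\alpha,\theta}$ be the almost sure limit of $n^{-\alpha}K_n$, known as Pitman's $\alpha$-diversity. Dolera and Favaro proved that
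\begin{displaymath}
\sup_{x\geq0}\left|\ppsf\left[\frac{K_n}{n^{\alpha}}\leq x\right]-\ppsf[S_{\alpha,\theta}\leq x]\right|\leq\frac{C_{\alpha,\theta}}{n^{\alpha}}
\end{displaymath}
for $\alpha\in(0,1)$, $\theta>0$ and all $n\in\N$. We give a short proof of this inequality, with a constant in closed form, working directly from the one-step recursion for the law of $K_n$. There are two ingredients: i) a maximum principle for the mass function of $K_n$ and for its weighted differences; ii) a comparison of the linearly interpolated distribution functions of $K_n$ and $K_{n+1}$, whose errors telescope. The argument covers every $\theta>-\alpha$, giving the optimal rate $n^{-\min\{\alpha,\alpha+\theta\}}$, and it applies also to Pitman's posterior $\alpha$-diversity.
\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1)$ and $\theta>-\alpha$, and let $\{X_i\}_{i\geq1}$ be an exchangeable sequence directed by the two parameter Poisson-Dirichlet process of Perman et al.\ \cite{Per(92)}. Ties among $X_1,\ldots,X_n$ define a random partition $\Pi_n$ of $\{1,\ldots,n\}$, whose law is the Ewens-Pitman sampling formula (Pitman \cite{Pit(95)}). We write $K_n$ for the number of blocks of $\Pi_n$. By the Chinese restaurant construction of these partitions (Section 3.2 of Pitman \cite{Pit(06)}), $K_1=1$, the increments $K_{n+1}-K_n$ belong to $\{0,1\}$, and
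\begin{equation}\label{crp}
\ppsf[K_{n+1}=K_n+1\,|\,\Pi_1,\ldots,\Pi_n]=\frac{\theta+\alpha K_n}{\theta+n}.
\end{equation}
In particular, $\{K_n\}_{n\geq1}$ is a Markov chain with $1\leq K_n\leq n$.

The first order behaviour of this chain is described by Theorem 3.8 of Pitman \cite{Pit(06)}: as $n\rightarrow+\infty$,
\begin{equation}\label{adiv}
\frac{K_n}{n^{\alpha}}\stackrel{\text{a.s.}}{\longrightarrow}S_{\alpha,\theta},
\end{equation}
where the positive random variable $S_{\alpha,\theta}$, called Pitman's $\alpha$-diversity, has a polynomially tilted Mittag-Leffler density. Bercu and Favaro \cite{Ber(24)} and Wang \cite{Wan(26)} showed that the difference $n^{-\alpha}K_n-S_{\alpha,\theta}$ fluctuates on the scale $n^{-\alpha/2}$. The laws of the two variables are closer than this. For $\theta>0$, Dolera and Favaro \cite{Dol(20)} proved that their Kolmogorov distance is $O(n^{-\alpha})$. Their proof represents the law of $K_n$ as a mixture, applies a quantitative Laplace method to an integral against the stable density, refines the Poisson approximation of Hwang \cite{Hwa(99)} by contour integration, and ends with estimates for Poisson mixtures, among them that of Adell and de la Cal \cite{AdCal(93)}.

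The chain \eqref{crp} is also a balanced triangular P\'olya urn. Limit laws for such urns are found in Janson \cite{Jan(06)} and, by means of generating functions, in Flajolet et al.\ \cite{Fla(06)} and Banderier et al.\ \cite{Ban(24)}. For particular triangular urns, Pek\"oz et al.\ \cite{Pek(13),Pek(16)} obtained optimal rates in Kolmogorov distance by Stein's method.

The purpose of this paper is to derive the theorem of Dolera and Favaro from \eqref{crp} and \eqref{adiv} by an elementary argument. Set $\ffsf_n(x):=\ppsf[K_n/n^{\alpha}\leq x]$ and $\ffsf_{\alpha,\theta}(x):=\ppsf[S_{\alpha,\theta}\leq x]$. For distribution functions $\ffsf,\ffsf'$ put $\ddr_K(\ffsf;\ffsf'):=\sup_{x\in\R}|\ffsf(x)-\ffsf'(x)|$, and write $\ddr_K(X;Y)$ for the distance between the distribution functions of two random variables. Finally, let
\begin{displaymath}
\gamma:=\min\{\alpha,\alpha+\theta\},\qquad n_0:=\left\lceil\frac{2\alpha}{1-\alpha}\right\rceil .
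\end{displaymath}

\begin{thm}\label{be}
Let $\alpha\in(0,1)$ and $\theta>-\alpha$. Then $\ddr_K(\ffsf_n;\ffsf_{\alpha,\theta})\leq n^{-\gamma}C_{\alpha,\theta}$ for all $n\in\N$, where
\begin{displaymath}
C_{\alpha,\theta}:=\left(\frac{\alpha n_0+|\theta|}{\gamma}+2+|\theta|+\frac{|\theta|}{\alpha}\right)(n_0+|\theta|)^{\gamma}.
\end{displaymath}
In particular, for $\theta\geq0$,
\begin{displaymath}
\ddr_K(\ffsf_n;\ffsf_{\alpha,\theta})\leq\frac{(n_0+2+\theta+2\theta/\alpha)(n_0+\theta)^{\alpha}}{n^{\alpha}}.
\end{displaymath}
\end{thm}

The case $\theta>0$ is Theorem 1 of \cite{Dol(20)}. The remaining values of $\theta$ need no separate treatment, and the exponent $\gamma$ cannot be improved (Remark \ref{rmk:sharp}). A similar loss in the exponent, due to an unbounded limiting density, occurs for the classical P\'olya urn (Janson \cite{Jan(19)}).

The proof compares the law of $K_n$ with that of $K_{n+1}$, so that the only property of $\ffsf_{\alpha,\theta}$ it needs is continuity. After linear interpolation, one step of the chain is a dilation, up to an error controlled by a weighted difference of the mass function. This weighted difference obeys the same recursion as the mass function, and hence contracts at each step. The error made in a step is at most a constant times the amount of the contraction, so the errors telescope. The underlying devices are classical in numerical analysis. The recursion for the law of $K_n$ is an upwind scheme for a transport equation, and both the maximum principle and the reading of such a scheme as linear interpolation along characteristics go back to Courant et al.\ \cite{Cou(52)}.

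Section 2 contains the proof of Theorem \ref{be}. Section 3 runs the same argument for Pitman's posterior $\alpha$-diversity, which arises in Bayesian nonparametric inference for species sampling.

\section{Proof of Theorem \ref{be}}

For $n\in\N$ and $k\in\Z$ define
\begin{displaymath}
c_n:=\frac{\alpha}{n+\theta},\qquad x_k:=k+\frac{\theta}{\alpha},\qquad p_n(k):=\ppsf[K_n=k].
\end{displaymath}
By \eqref{crp}, the chain moves from $k$ to $k+1$ at time $n$ with probability $c_nx_k$. The inequality $n\geq n_0$ is equivalent to $\alpha(n+2)\leq n$, whence
\begin{equation}\label{cfl}
0<c_nx_k\leq1\qquad\text{for } n\geq n_0 \text{ and } 1\leq k\leq n+2.
\end{equation}
Since $x_2>1$, this also gives $c_n<1$ for $n\geq n_0$. For a sequence $v:\Z\rightarrow\R$ we write $\|v\|:=\sup_k|v(k)|$.

\subsection{A maximum principle for the law of $K_n$}\label{sect:max}

Let $D$ be the linear operator $(Dv)(k):=x_{k-1}[v(k)-v(k-1)]$, and set $q_n:=Dp_n$. Both $p_n$ and $q_n$ vanish outside $\{1,\ldots,n+1\}$. The forward equation of the chain is
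\begin{equation}\label{forward}
p_{n+1}(k)=(1-c_nx_k)\,p_n(k)+c_nx_{k-1}\,p_n(k-1),
\end{equation}
which, as $x_k=x_{k-1}+1$, is the same as
\begin{equation}\label{forward_op}
p_{n+1}=(1-c_n)p_n-c_nDp_n .
\end{equation}
Applying $D$ to both sides gives $q_{n+1}=(1-c_n)q_n-c_nDq_n$. Thus \eqref{forward} also holds with $q$ in place of $p$.

\begin{lem}\label{lm:max}
Let $v$ stand for either $p$ or $q$. For every $n\geq n_0$,
\begin{equation}\label{contraction}
\|v_{n+1}\|\leq\Big(1-\frac{\gamma}{n+\theta}\Big)\|v_n\|.
\end{equation}
Consequently, for every $n\geq n_0$,
\begin{equation}\label{decay}
\|p_n\|\leq\Big(\frac{n_0+|\theta|}{n}\Big)^{\gamma},\qquad
\|q_n\|\leq\Big(n_0+\frac{|\theta|}{\alpha}\Big)\Big(\frac{n_0+|\theta|}{n}\Big)^{\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Only the values $v_{n+1}(k)$ with $1\leq k\leq n+2$ can be nonzero. If $2\leq k\leq n+2$, the two coefficients in \eqref{forward} are nonnegative by \eqref{cfl}, and their sum is $1-\alpha/(n+\theta)$. If $k=1$, then $v_n(0)=0$, and the remaining coefficient is $1-c_nx_1=1-(\alpha+\theta)/(n+\theta)\geq0$. This proves \eqref{contraction}. To get \eqref{decay}, iterate \eqref{contraction} from $\|p_{n_0}\|\leq1$ and $\|q_{n_0}\|\leq n_0+|\theta|/\alpha$, using
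\begin{displaymath}
\prod_{i=n_0}^{n-1}\Big(1-\frac{\gamma}{i+\theta}\Big)\leq\exp\Big\{-\gamma\int_{n_0}^{n}\frac{\ddr t}{t+|\theta|}\Big\}\leq\Big(\frac{n_0+|\theta|}{n}\Big)^{\gamma}. \qedhere
\end{displaymath}
\end{proof}

\subsection{A comparison between consecutive sample sizes}\label{sect:step}

Let $U$ be uniform on $(0,1)$ and independent of the sample, and set $W_n:=K_n+\theta/\alpha-U$. The distribution function $\hhsf_n$ of $W_n$ satisfies $\hhsf_n(x_k)=\ppsf[K_n\leq k]$, and it is affine with slope $p_n(k)$ on $[x_{k-1},x_k]$.

\begin{lem}\label{lm:step}
For every $n\geq n_0$,
\begin{displaymath}
\sup_{x\in\R}\big|\hhsf_{n+1}(x)-\hhsf_n((1-c_n)x)\big|\leq c_n\|q_n\|.
\end{displaymath}
\end{lem}

\begin{proof}
Write $c=c_n$. Since $\hhsf_{n+1}(x_0)=0$, $\hhsf_{n+1}(x_{n+1})=1$ and both terms are distribution functions in $x$, the supremum may be restricted to $[x_0,x_{n+1}]$. So let $x\in[x_{k-1},x_k]$ with $1\leq k\leq n+1$.

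The chain leaves $\{1,\ldots,k\}$ only by a jump from $k$, so $\hhsf_{n+1}(x_k)=\hhsf_n(x_k)-cx_kp_n(k)$. By \eqref{forward_op}, the slope of $\hhsf_{n+1}$ on $[x_{k-1},x_k]$ is $(1-c)p_n(k)-cq_n(k)$. Therefore
\begin{equation}\label{first}
\hhsf_{n+1}(x)=\hhsf_n(x)-cx\,p_n(k)+(x_k-x)\,c\,q_n(k).
\end{equation}
Next, put $y:=(1-c)x$ and $t:=\max\{x_{k-1}-y,0\}$. By \eqref{cfl},
\begin{displaymath}
x_{k-2}\leq x_{k-1}-cx_{k-1}\leq y\leq x_k .
\end{displaymath}
Hence $t$ lies between $0$ and $cx_{k-1}$. Moreover, on $[x_{k-2},x_k]$ the slope of $\hhsf_n$ changes only at $x_{k-1}$, so that
\begin{equation}\label{second}
\hhsf_n(y)=\hhsf_n(x)-cx\,p_n(k)+t\,[p_n(k)-p_n(k-1)].
\end{equation}
The last term of \eqref{first} and the last term of \eqref{second} both lie between $0$ and $cq_n(k)$. Thus they differ by at most $c|q_n(k)|$.
\end{proof}

\subsection{Conclusion}\label{sect:conclusion}

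For $n<n_0$ there is nothing to prove, because $n^{-\gamma}C_{\alpha,\theta}\geq1$. For $n\geq n_0$ we have $n+\theta>\alpha$, and we define
\begin{displaymath}
r_n:=\frac{\Gamma(n+\theta)}{\Gamma(n+\theta-\alpha)},\qquad\text{so that}\qquad r_n=(1-c_n)\,r_{n+1}.
\end{displaymath}
The log-convexity of $\Gamma$ gives $\Gamma(z)\leq(z-\alpha)^{\alpha}\Gamma(z-\alpha)$ for $z>\alpha$, and $(z-1)^{\alpha}\Gamma(z-\alpha)\leq\Gamma(z)$ for $z>1$ (cf.\ Gautschi \cite{Gau(59)}). Hence
\begin{equation}\label{gautschi}
n+\theta-1\leq r_n^{1/\alpha}\leq n+\theta,
\end{equation}
the lower bound being trivial when $n+\theta\leq1$. In particular $r_n/n^{\alpha}\rightarrow1$, and \eqref{adiv} shows that $W_n/r_n\rightarrow S_{\alpha,\theta}$ almost surely.

By Lemma \ref{lm:step} and \eqref{contraction}, for every $i\geq n_0$,
\begin{displaymath}
\ddr_K\Big(\frac{W_i}{r_i};\frac{W_{i+1}}{r_{i+1}}\Big)\leq c_i\|q_i\|\leq\frac{\alpha}{\gamma}\big(\|q_i\|-\|q_{i+1}\|\big).
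\end{displaymath}
Sum over $i=n,\ldots,\ell-1$ and let $\ell\rightarrow+\infty$. Since $\ffsf_{\alpha,\theta}$ is continuous, the distribution function of $W_\ell/r_\ell$ converges to it at every point, and we obtain
\begin{equation}\label{telescope}
\ddr_K\Big(\frac{W_n}{r_n};S_{\alpha,\theta}\Big)\leq\frac{\alpha}{\gamma}\|q_n\|.
\end{equation}

It remains to replace $W_n/r_n$ by $K_n/n^{\alpha}$. From \eqref{gautschi} and the inequality $|s^{\alpha}-1|\leq|s-1|$ for $s>0$, we get $|r_nn^{-\alpha}-1|\leq(1+|\theta|)/n$. As $K_n\leq n$, it follows that
\begin{displaymath}
\big|W_n-r_nn^{-\alpha}K_n\big|\leq\Big|\frac{\theta}{\alpha}-U\Big|+1+|\theta|\leq2+|\theta|+\frac{|\theta|}{\alpha}=:b .
\end{displaymath}
Thus $\ppsf[r_nn^{-\alpha}K_n\leq x]$ lies between $\hhsf_n(x-b)$ and $\hhsf_n(x+b)$. Since $\hhsf_n$ is Lipschitz with constant $\|p_n\|$,
\begin{equation}\label{unsmooth}
\ddr_K\Big(\frac{K_n}{n^{\alpha}};\frac{W_n}{r_n}\Big)=\ddr_K\big(r_nn^{-\alpha}K_n;W_n\big)\leq b\,\|p_n\|.
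\end{equation}
Adding \eqref{telescope} and \eqref{unsmooth} and inserting \eqref{decay} proves Theorem \ref{be}. \qed

\begin{rmk}\label{rmk:sharp}
The rate is optimal: $\liminf_{n}n^{\gamma}\ddr_K(\ffsf_n;\ffsf_{\alpha,\theta})>0$. Indeed, $\ffsf_n$ has a jump of size $\|p_n\|$ while $\ffsf_{\alpha,\theta}$ is continuous, so their distance is at least $\|p_n\|/2$. If $\theta\geq0$, choose $x$ with $\ffsf_{\alpha,\theta}(x)>1/2$. For large $n$, at most $xn^{\alpha}$ values of $K_n$ then carry a mass of at least $1/2$, whence $\|p_n\|\geq1/(2xn^{\alpha})$. If $\theta<0$, then \eqref{crp} gives
\begin{displaymath}
\|p_n\|\geq p_n(1)=\prod_{i=1}^{n-1}\frac{i-\alpha}{i+\theta}\sim\frac{\Gamma(1+\theta)}{\Gamma(1-\alpha)}\,n^{-(\alpha+\theta)}.
\end{displaymath}
\end{rmk}

\section{Pitman's posterior $\alpha$-diversity}

In species sampling one observes $K_n=j$ species among $n$ individuals, and wishes to predict the number $K_m^{(n)}:=K_{n+m}-K_n$ of new species among $m$ further individuals (Lijoi et al.\ \cite{Lij(07)}). By \eqref{crp}, the conditional law of $K_m^{(n)}$ given $\Pi_n$ depends only on $K_n$. By \eqref{adiv}, $K_m^{(n)}/m^{\alpha}\rightarrow S_{\alpha,\theta}$ almost surely as $m\rightarrow+\infty$. Let $\ffsf_m(n,j)$ and $\ffsf_{\alpha,\theta}(n,j)$ be the conditional distribution functions of $K_m^{(n)}/m^{\alpha}$ and $S_{\alpha,\theta}$ given $K_n=j$. The second is the law of Pitman's posterior $\alpha$-diversity. Favaro et al.\ \cite{Fav(09)} identified it as the law of the product of $S_{\alpha,\theta+n}$ and an independent Beta variable with parameter $(j+\theta/\alpha,n/\alpha-j)$.

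Theorem 2 of \cite{Dol(20)} bounds the distance between these two distribution functions by a multiple of $m^{-\alpha}$, assuming $\theta>0$ and $n/\alpha-j\geq1$. Starting the argument of Section 2 from the state $j$ at time $n$ gives a bound under neither assumption.

\begin{thm}\label{be_post}
Let $\alpha\in(0,1)$, $\theta>-\alpha$, $n\in\N$ and $j\in\{1,\ldots,n\}$. Put $\gamma_j:=\min\{\alpha,\theta+j\alpha\}$ and $\ell_0:=\max\{n_0,n\}$. Then, for all $m\in\N$,
\begin{displaymath}
\ddr_K(\ffsf_m(n,j);\ffsf_{\alpha,\theta}(n,j))\leq\left(\frac{\alpha\ell_0+|\theta|}{\gamma_j}+n+j+|\theta|+\frac{|\theta|}{\alpha}\right)\frac{(\ell_0+|\theta|)^{\gamma_j}}{m^{\gamma_j}}.
\end{displaymath}
In particular, the rate is $m^{-\alpha}$ whenever $\theta\geq0$ or $j\geq2$.
\end{thm}

\begin{proof}
Work under $\ppsf[\,\cdot\,|\,K_n=j]$, and define $p_\ell$, $q_\ell$ and $\hhsf_\ell$ for $\ell\geq n$ with respect to this measure. The transition probabilities are unchanged, and $S_{\alpha,\theta}$ still has no atoms. Now $p_\ell$ and $q_\ell$ vanish outside $\{j,\ldots,\ell+1\}$. In the proof of Lemma \ref{lm:max} the boundary index is therefore $k=j$, with coefficient $1-(\theta+j\alpha)/(\ell+\theta)$. Hence that lemma holds with $(\gamma_j,\ell_0)$ in place of $(\gamma,n_0)$. Lemma \ref{lm:step} holds as it stands at all times $\ell\geq\ell_0$.

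We may assume $\ell:=n+m\geq\ell_0$, since otherwise the stated bound exceeds $1$. The telescoping argument leading to \eqref{telescope} gives
\begin{displaymath}
\ddr_K\Big(\frac{W_\ell}{r_\ell};S_{\alpha,\theta}\Big)\leq\frac{\alpha}{\gamma_j}\|q_\ell\|.
\end{displaymath}
By \eqref{gautschi}, $|r_\ell m^{-\alpha}-1|\leq(n+|\theta|)/m$. Since $W_\ell=K_m^{(n)}+j+\theta/\alpha-U$ and $0\leq K_m^{(n)}\leq m$,
\begin{displaymath}
\big|W_\ell-r_\ell m^{-\alpha}K_m^{(n)}\big|\leq n+j+|\theta|+\frac{|\theta|}{\alpha}=:b' .
\end{displaymath}
As in \eqref{unsmooth}, this yields $\ddr_K(K_m^{(n)}/m^{\alpha};W_\ell/r_\ell)\leq b'\|p_\ell\|$. Add the two estimates, then apply \eqref{decay} with $(\gamma_j,\ell_0)$ and use $\ell\geq m$.
\end{proof}

\end{document}
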